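\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{times}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[thm]{Algorithm}

\newcommand{\bcr}{\textup{(BCR)}}
\newcommand{\dcr}{\textup{(DCR)}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sink}{sink}
\DeclareMathOperator{\supp}{supp}

\title{Solving the Directed Component Relaxation in Quasi-Bipartite
  Instances with One Flow per Terminal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Fung, Georgiou, K\"onemann and Sharpe showed that the directed
  component relaxation (DCR) of a quasi-bipartite Steiner tree
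  instance can be solved exactly by decomposing a solution of the
  bidirected cut relaxation (BCR). We give a short proof of their
  theorem that rests on the max-flow min-cut theorem alone. Our
  algorithm visits each terminal once, sends a unit flow from it to
  the root, and attaches the terminal to the components that this flow
  enters first. It accepts any feasible (BCR) solution, never looks at
  the costs, and on $n$-vertex instances uses fewer than $n$ maximum
  flow computations in graphs with $O(n^2)$ vertices.
\end{abstract}

\section{Introduction}

An instance of the Steiner tree problem consists of a connected simple
graph $G=(V,E)$ with $n$ vertices and $m$ edges, non-negative edge
costs $c$, and a set $R\subseteq V$ of \emph{terminals}. The goal is a
cheapest tree in $G$ that contains $R$. The vertices of $V\setminus R$
are the \emph{Steiner vertices}, and the instance is
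\emph{quasi-bipartite} if they form an independent set. The general
problem is $\mathsf{NP}$-hard to approximate within
$96/95$~\cite{CC08}. Byrka, Grandoni, Rothvo{\ss} and
Sanit\`a~\cite{BGRS13} achieved the ratio $\ln 4+\epsilon$ by rounding
the \emph{directed component relaxation} of Polzin and Vahdati
Daneshmand~\cite{PV03}, which we now recall.

Let $D=(V,A)$ be the digraph with both orientations of every edge of
$G$, each at the cost of that edge. A \emph{full component} is a tree
in $G$ whose terminals are exactly its leaves. Orienting it towards
one leaf, its \emph{sink}, gives a \emph{directed full component}; the
other leaves are its \emph{sources}. We regard these as sets of arcs,
write $\K$ for their collection, and let $c_K=\sum_{a\in K}c_a$. In a
quasi-bipartite instance, a member of $\K$ is either one arc between
two terminals or a star
\begin{equation}\label{eq:star}
  \{(v,u)\}\cup\{(w,v) : w\in W\},
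\end{equation}
with \emph{centre} $v\notin R$, sink $u\in R$, and a non-empty set
$W\subseteq R\setminus u$ of sources.

Fix a root $r\in R$. A set $U\subseteq V\setminus r$ is \emph{valid}
if it meets $R$. We write $\delta^+(U)$ for the arcs leaving $U$ and,
when $U\subseteq R$, we write $\Delta^+(U)$ for the members of $\K$
with a source in $U$ and sink outside $U$. With $x(S)=\sum_{j\in
S}x_j$, the directed component relaxation and the \emph{bidirected cut
relaxation}~\cite{E67} are as follows.

\noindent
\begin{minipage}[t]{.48\textwidth}
  \begin{align*}
    \min\ & \sum_{K\in\K}c_Ky_K \qquad\qquad \dcr\\
    \text{s.t. } & y(\Delta^+(U))\ge 1
       \quad\forall\text{ valid }U\subseteq R\\
    & y\ge 0
  \end{align*}
\end{minipage}
\hfill\vline\hfill
\begin{minipage}[t]{.48\textwidth}
  \begin{align*}
    \min\ & \sum_{a\in A}c_ax_a \qquad\qquad \bcr\\
    \text{s.t. } & x(\delta^+(U))\ge 1
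       \quad\forall\text{ valid }U\subseteq V\\
    & x\ge 0
  \end{align*}
\end{minipage}

\bigskip

Solving \dcr\ is strongly $\mathsf{NP}$-hard in
general~\cite{GORZ12}. The constraints of \bcr\ say that the
capacities $x$ admit a unit flow from each terminal to $r$, so \bcr\
can be written as a linear program of polynomial size. The subject of
this note is the following result.

\begin{thm}[Fung, Georgiou, K\"onemann and Sharpe~\cite{FGKS12}]
  \label{thm:main}
  An exact optimal solution of \dcr\ for a quasi-bipartite instance
  can be found with $O(mn^3)$ minimum $s,t$-cut computations, each in
  a graph on $O(mn)$ vertices.
\end{thm}

As in~\cite{FGKS12}, the algorithm first solves \bcr\ once, and the
stated bound counts the cut computations that turn this solution into
one of \dcr. We show that $|R|-1$ maximum flow computations in graphs
on $O(n^2)$ vertices are enough. If only a minimum cut routine is
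available, then $O(n^4)$ calls to it are enough. All remaining work
takes polynomial time.

Chakrabarty, K\"onemann and Pritchard~\cite{CKP10} were the first to
prove that the two relaxations have equal value on quasi-bipartite
instances, which they did by lifting dual solutions. The proof
in~\cite{FGKS12} extends this equality to intersecting supermodular
right-hand sides, and deduces that some full component can always be
split off. It then finds the component from three families of tight
sets, finds its weight by a line search, and bounds the number of
steps by following the tight sets. Independently, Goemans, Olver,
Rothvo{\ss} and Zenklusen~\cite[Appendix~D]{GORZ12} gave a greedy rule
that repeatedly splits off one outgoing arc of a Steiner vertex
together with its incoming arcs. The rule is short, but its analysis
needs an optimal solution, changes of root, and an examination of
critical cuts. Its output solves an undirected hypergraphic LP, whose
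equivalence with \dcr\ is a further theorem~\cite{PV03}. Feldmann,
K\"onemann, Olver and Sanit\`a~\cite{FKOS16} later gave a constructive
proof for the larger class of instances with no claw on Steiner
vertices, which we do not treat.

The algorithms of~\cite{FGKS12,GORZ12} remove one finished component
at a time. This changes arcs with many different tails, and the
difficulty is to show that no cut suffers. We grow all components
together, and in each step change only the arcs leaving a single
terminal $t$. Cuts that do not contain $t$ are then unaffected, and
one flow from $t$ certifies all the others. The proof has no tight
sets, uncrossing, dual solutions or exchange arguments.

Several ingredients come from earlier work. The map $\Phi$, the
polyhedron $\I$ and the auxiliary network below are adapted
from~\cite{FGKS12}. Pruning the arcs at one vertex according to a flow
between that vertex and the root is familiar from Lov\'asz's theorem
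on flames~\cite{L73}; see~\cite{J20} for a fractional version. The
closest idea is the \emph{hardwiring} theorem of Wu, Jain and
Kung~\cite{WJK06} in network coding, which ties each unit-capacity arc
entering a terminal to a single preceding arc. Lemma~\ref{lem:step}
can be read as a capacitated form of hardwiring, with arcs reversed.
To keep the number of components polynomial we use the standard forest
count for basic solutions, as in~\cite{LST90}. None of these results
is assumed below.

\section{Decomposing \bcr\ solutions}\label{sec:decomp}

Fix a quasi-bipartite instance. Let $\chi_K\in\R^A$ be the incidence
vector of an arc set $K$, and let
\[
  \Phi(y)=\sum_K y_K\chi_K
\]
be the load that weights $y$ place on the arcs. The vectors $y$ and
$\Phi(y)$ have the same cost.

\begin{obs}\label{obs:phi}
  $\Phi$ maps feasible solutions of \dcr\ to feasible solutions of
  \bcr.
\end{obs}
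\begin{proof}
  Let $U\subseteq V$ be valid. Each $K\in\Delta^+(U\cap R)$ contains a
  directed path that starts in $U$ and ends outside it. Hence
  $\Phi(y)(\delta^+(U))\ge y(\Delta^+(U\cap R))\ge1$.
\end{proof}

We prove the following converse.

\begin{thm}\label{thm:decomp}
  Given any feasible solution $x^*$ of \bcr, we can find a feasible
  solution $y$ of \dcr\ with $\Phi(y)\le x^*$ in polynomial time. The
  algorithm uses $|R|-1$ maximum flow computations, or alternatively
  $O(n^4)$ minimum $s,t$-cut computations, in graphs on $O(n^2)$
  vertices.
\end{thm}

Our stars will start without sources and acquire them one by one. We
therefore allow $W=\emptyset$ in~\eqref{eq:star}, and call such a star
a \emph{stub}. Let $\K'$ consist of $\K$ and the stubs, and call its
members \emph{components}. The \emph{tails} of a component are the
tails of its arcs, that is, its sources and its centre if it has one.
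For any $U\subseteq V$, we say that $K\in\K'$ \emph{crosses} $U$ if
$U$ contains a tail of $K$ but not its sink. We let $\Delta^+(U)$ be
the set of components that cross $U$. For $U\subseteq R$ this agrees
with the earlier definition; in particular, no stub crosses such a
set.

Let $B$ be the set of arcs from $R\setminus r$ to Steiner vertices. We
view vectors in $\R^B$ as vectors in $\R^A$ that vanish outside $B$.
The algorithm maintains a point of
\[
  \I=\bigl\{(x,y)\in\R_+^B\times\R_+^{\K'} :
     x(\delta^+(U))+y(\Delta^+(U))\ge1
     \text{ for all valid }U\subseteq V\bigr\}
\]
that satisfies $x+\Phi(y)\le x^*$. It starts from
\begin{equation}\label{eq:init}
  x_a=x^*_a\quad\text{for }a\in B,\qquad\qquad
  y_{\{a\}}=x^*_a\quad\text{for each arc $a$ with head in $R$},
\end{equation}
with all other entries zero. As the instance is quasi-bipartite, the
only arcs omitted here have tail $r$, and they leave no valid set.
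Moreover, $\{a\}$ crosses $U$ exactly when $a\in\delta^+(U)$. So the
starting point lies in $\I$ and satisfies $x+\Phi(y)\le x^*$.

Section~\ref{sec:step} shows how to make $x$ vanish on the arcs
leaving one terminal. Section~\ref{sec:eff} shows that this creates
few new components, and Section~\ref{sec:alg} applies the step to
every terminal.

\subsection{Attaching one terminal}\label{sec:step}

The network $N(x,y)$ has vertex set $V\cup\supp(y)$. It contains each
arc $a\in B$, with capacity $x_a$. Each $K\in\supp(y)$ has an arc of
infinite capacity from each of its tails, and a single outgoing arc
$(K,\sink(K))$ of capacity $y_K$.

\begin{obs}\label{obs:flow}
  Let $t\in R\setminus r$ and $x,y\ge0$. Then $N(x,y)$ has a unit
  $t,r$-flow if and only if $x(\delta^+(U))+y(\Delta^+(U))\ge1$ for
  all valid $U$ containing $t$.
\end{obs}
\begin{proof}
  Consider the cuts whose source side meets $V$ in $U$. A vertex $K$
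  with a tail in $U$ must be put on the source side, where it
  contributes $y_K$ if $\sink(K)\notin U$ and nothing otherwise. Any
  other $K$ can be put on the far side for free. The cheapest such cut
  thus has capacity $x(\delta^+(U))+y(\Delta^+(U))$. Now apply the
  max-flow min-cut theorem.
\end{proof}

Let $(x,y)\in\I$ and $t\in R\setminus r$. Take a unit $t,r$-flow $f$
in $N(x,y)$ that sends nothing into $t$, and read $f$ as zero on
absent arcs. For a Steiner vertex $v$, let $\K_v$ be the set of
components in $\supp(y)$ with centre $v$. All flow entering $v$ leaves
on arcs $(v,K)$ with $K\in\K_v$, so we can choose numbers $\lambda_K$
with
\begin{equation}\label{eq:lambda}
  0\le\lambda_K\le f(v,K)\quad\text{for }K\in\K_v,
  \qquad\qquad \sum_{K\in\K_v}\lambda_K=f(t,v).
\end{equation}
Do this for every $v$, and set $\lambda_K=0$ for all other components.
If $K\in\K_v$ has $\lambda_K>0$, then $(t,v)$ is an arc, and
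$\sink(K)\ne t$ because $\sink(K)$ receives flow. Hence
$K+t:=K\cup\{(t,v)\}$ is a component. We move weight $\lambda_K$ from
$K$ to $K+t$ and discard what $x$ has on the arcs leaving $t$. With
$e_K$ the unit vector of $K$, this gives
\begin{equation}\label{eq:update}
  x'_a=\begin{cases}0&\text{if $a$ has tail $t$,}\\
                    x_a&\text{otherwise,}\end{cases}
  \qquad\qquad
  y'=y+\sum_{K:\,\lambda_K>0}\lambda_K\,(e_{K+t}-e_K).
\end{equation}

\begin{lemma}\label{lem:step}
  We have $(x',y')\in\I$ and $x'+\Phi(y')\le x+\Phi(y)$.
\end{lemma}
\begin{proof}
  For $K\in\K_v$ we have $\lambda_K\le f(v,K)\le f(K,\sink(K))\le
  y_K$, so $y'\ge0$. The vectors $\Phi(y')$ and $\Phi(y)$ differ only
  on arcs $(t,v)\in B$. There the increase is at most
  $\sum_{K\in\K_v}\lambda_K=f(t,v)\le x_{tv}$, while $x'_{tv}=0$. This
  proves the inequality. It remains to check the constraint of each
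  valid set $U$.

  Suppose that $t\notin U$. Then no arc with tail $t$ leaves $U$, and
  $K+t$ crosses $U$ if and only if $K$ does. The left-hand side of the
  constraint is unchanged.

  For the sets containing $t$, Observation~\ref{obs:flow} only asks
  for a unit $t,r$-flow in $N(x',y')$. For each $K$ with
  $\lambda_K>0$, centre $v$ and sink $u$, move $\lambda_K$ units of
  $f$
  \[
    \text{from the path}\quad t\to v\to K\to u
    \qquad\text{to the path}\quad t\to (K+t)\to u.
  \]
  By~\eqref{eq:lambda} the flow stays non-negative, and every arc
  $(t,v)\in B$ is emptied. On $(K,u)$, flow and capacity both fall by
  $\lambda_K$. On $(K+t,u)$, both rise by $\lambda_K$. The other arcs
  involved have infinite capacity, and a component whose weight drops
  to zero no longer carries flow. The result is a unit $t,r$-flow in
  $N(x',y')$.
\end{proof}

\subsection{Towards efficiency: Keeping the support small}
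\label{sec:eff}

A careless choice of $f$ and $\lambda$ could double the support of
$y$, so we take two precautions. First, we choose $\lambda$
\emph{greedily}: we scan $\K_v$ in any order, and make each
$\lambda_K$ as large as possible until the total reaches $f(t,v)$. At
most one $K\in\K_v$ then has $0<\lambda_K<f(v,K)$.

Second, call an arc \emph{free} if its flow is strictly between zero
and its capacity. We make $f$ \emph{basic}, meaning that its free arcs
form a forest when directions are ignored. To do so, as long as the
free arcs contain a cycle, push flow around it, in a direction that
decreases the flow on some arc, until one of its arcs is no longer
free. Only free arcs change, so there is at most one push per arc, and
$f$ still sends nothing into $t$.

\begin{lemma}\label{lem:support}
  If $f$ is basic and $\lambda$ is greedy, then
  $|\supp(y')|\le|\supp(y)|+2n$.
\end{lemma}
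\begin{proof}
  A component with $\lambda_K=y_K$ is simply replaced by $K+t$. So the
  support grows by at most the number of $K$ with $0<\lambda_K<y_K$.
  For each centre $v$, at most one of these has $\lambda_K<f(v,K)$,
  which accounts for at most $n$ components.

  The others, say $k$ in number, satisfy $0<f(v,K)<y_K$. Each of them
  meets two free arcs. One is $(v,K)$. The arc leaving $K$ is a second
  unless it is saturated, and in that case another arc entering $K$
  carries flow and is free. All these arcs have their other end in
  $V$. We thus have a forest with $2k$ edges on $n+k$ vertices, and so
  $k<n$.
\end{proof}

The next lemma is a routine self-reduction. We need it only to express
the running time in terms of minimum cuts.

\begin{lemma}\label{lem:cuts}
  If a network with $p$ arcs has a unit $t,r$-flow, then one can be
  found with $p$ minimum $t,r$-cut computations.
\end{lemma}
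\begin{proof}
  Take the arcs in turn, and lower the capacity of each to the least
  value that keeps all $t,r$-cuts at capacity $1$ or more. This value
  is $\max\{0,1-\mu\}$, where $\mu$ is the minimum cut capacity of the
  current network without that arc. The final network still has a unit
  flow. This flow saturates every arc, since an unsaturated arc could
  have been lowered further. Hence the final capacities are themselves
  a unit flow.
\end{proof}

\subsection{Efficiency: The complete algorithm}\label{sec:alg}

\begin{algorithm}\label{alg:attach} Attach
\begin{algorithmic}[1]
\REQUIRE a feasible solution $x^*$ of \bcr.
\STATE Define $(x,y)$ by~\eqref{eq:init}.
\FOR{each $t\in R\setminus r$}
  \STATE Find a unit $t,r$-flow $f$ in $N(x,y)$ with the arcs entering
         $t$ deleted, and make it basic.
  \STATE Choose $\lambda$ greedily subject to~\eqref{eq:lambda}.
  \STATE Replace $(x,y)$ by the point $(x',y')$ of~\eqref{eq:update}.
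\ENDFOR
\RETURN $y$ with the stubs removed.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
  The conditions $(x,y)\in\I$ and $x+\Phi(y)\le x^*$ hold at the
  start, and Lemma~\ref{lem:step} preserves them. The flow in step~3
  exists by Observation~\ref{obs:flow}, because arcs entering $t$
  contribute to no $t,r$-cut. At the end $x=0$, so $\Phi(y)\le x^*$
  and $y(\Delta^+(U))\ge1$ for all valid $U\subseteq R$. Stubs cross
  none of these sets. The output is therefore feasible for \dcr, and
  its load is at most $x^*$.

  By Lemma~\ref{lem:support}, we always have $|\supp(y)|\le
  2m+2n|R|=O(n^2)$. Each network thus has $O(n^2)$ vertices and
  $O(n^3)$ arcs. Each of the $|R|-1$ unit flows takes one maximum flow
  computation (feed $t$ through a new arc of capacity $1$), or
  $O(n^3)$ minimum cut computations by Lemma~\ref{lem:cuts}.

  Finally, let $q$ be a common denominator of the entries of $x^*$.
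  Maximum flows for capacities in $\frac1q\mathbb{Z}$ can be taken in
  $\frac1q\mathbb{Z}$, and the other steps only add, subtract and
  compare. So all weights and flow values are multiples of $1/q$, and
  none exceeds $\max_a x^*_a$. The running time is therefore
  polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Apply Theorem~\ref{thm:decomp} to an optimal solution $x^*$ of \bcr.
  Since $c\ge0$, the output costs at most $c^Tx^*$. By
  Observation~\ref{obs:phi}, no feasible solution of \dcr\ costs less.
  As $G$ is connected, $m\ge n-1$, and hence $n^4=O(mn^3)$ and
  $n^2=O(mn)$.
\end{proof}

\section{An application: Exact decomposition of minimal solutions}

The proof above also yields the equality of optimal values
from~\cite{CKP10}. Since Algorithm~\ref{alg:attach} ignores the costs,
it does so for arbitrary non-negative arc costs, symmetric or not. We
can likewise recover the exact decomposition of~\cite{FGKS12}, on
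which the sampling algorithm of that paper is based. Call a feasible
solution \emph{minimal} if no other feasible solution lies below it
coordinatewise.

\begin{cor}
  If $x^*$ is a minimal solution of \bcr\ for a quasi-bipartite
  instance, then Algorithm~\ref{alg:attach} returns a minimal solution
  $y$ of \dcr\ with $\Phi(y)=x^*$. If $qx^*$ is integral for a
  positive integer $q$, then so is $qy$.
\end{cor}
\begin{proof}
  Let $z\le y$ be feasible for \dcr. Then $\Phi(z)\le\Phi(y)\le x^*$,
  and $\Phi(z)$ is feasible for \bcr\ by Observation~\ref{obs:phi}.
  Minimality of $x^*$ gives $\Phi(z)=\Phi(y)=x^*$. As $y-z\ge0$ and
  every component has an arc, it follows that $z=y$. The last claim
  was shown in the proof of Theorem~\ref{thm:decomp}.
\end{proof}

\end{document}
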